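\documentclass[12pt,a4paper]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BN}{\mathbb{N}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

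\begin{document}
\title{Lattice vertex algebras in arbitrary characteristic\\ and their module categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $L$ be a nondegenerate even lattice with Gram matrix $G_L$.
We describe all modules, graded or not, of the lattice vertex algebra $V_{L,R}$ over a commutative ring $R$.
Over a field $\BF$, the module category is a product of $|\det G_L|$ copies of the category of smooth modules of an explicit polynomial algebra.
This classifies the irreducible modules, and shows that all modules are completely reducible if and only if $\det G_L\ne0$ in $\BF$.
For positive definite $L$ there are exactly $\det G_L$ irreducible $\BN$-graded modules in every characteristic.
If $\BF$ has characteristic $p>0$ and $|\det G_L|=ap^r$ with $p\nmid a$, then the simple graded quotient of $V_{L,\BF}$ has exactly $a$ irreducible modules, and all of its modules are completely reducible.
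\end{abstract}

\section{Introduction}

Over $\BC$, the representation theory of the vertex algebra $V_L$ of an even lattice $L$ (see \cite{B1,FLM}) is fully understood.
Dong \cite{D} showed that the irreducible modules are the modules $V_\Lambda$ attached to the cosets $\Lambda\in L^*/L$.
Dong, Li and Mason \cite{DLM} showed that $V_L$ is \emph{regular}: every module, graded or not, is a direct sum of irreducible ones (see also \cite{LW}).

The standard integral form (see \cite{B1,DG,Mc}) gives a vertex algebra $V_{L,R}$ with modules $V_{\Lambda,R}$ over any commutative ring $R$.
Suppose that $L$ is positive definite with Gram matrix $G_L$, and that $\BF$ is a field of characteristic $p>0$.
For $p\nmid\det G_L$, Mu \cite{Mu} proved that $V_{L,\BF}$ is simple, and Zhao and Mu \cite{ZM} proved that the $V_{\Lambda,\BF}$ are irreducible and pairwise inequivalent.
For $p\mid\det G_L$, Griess and Lam \cite{GL} computed the radical of the invariant form, and hence the simple graded quotient $\overline V_{L,\BF}$.

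Mu and Zhao \cite{MZ} obtained a classification for root lattices, with $\BF$ algebraically closed and $p>2$.
In type ADE with $p\nmid \det G_L$, they showed that the $V_{\Lambda,\BF}$ are the only irreducible $\BN$-graded modules \cite[Theorem 3.6]{MZ}.
In type $A_n$ with $n+1=ap$ and $p\nmid a$, they showed that $\overline V_{L,\BF}$ has exactly $a$ irreducible $\BN$-graded modules \cite[Theorem 4.16]{MZ}.
Their proofs use Zhu algebras of affine vertex algebras, so they are tied to root lattices and to graded modules, and they do not address complete reducibility.

We remove all of these restrictions.
Let $L$ be any nondegenerate even lattice.
Over any commutative ring $R$, we prove that every $V_{L,R}$-module has the form
\begin{equation}\label{eq:intro1}
\bigoplus_{\Lambda\in L^*/L}U_\Lambda\otimes R\{\Lambda\},
\end{equation}
where the $U_\Lambda$ are modules for an integral Heisenberg algebra, and that this gives an equivalence of categories (see Theorem \ref{th:equiv}).

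Over a field $\BF$ the answer is a category of modules over a commutative ring.
Write $L^*/L\cong\bigoplus_{i=1}^d\BZ/m_i\BZ$.
Let $q_i$ be the largest power of the characteristic dividing $m_i$, with $q_i=1$ in characteristic zero, and put
\[
\CZ=\BF[c_{i,n}\mid 1\le i\le d,\ n\in\BZ,\ q_i\nmid n].
\]
Call a $\CZ$-module \emph{smooth} if each vector is killed by all but finitely many monomials in the $c_{i,n}$ with $n<0$.
Our main result is the equivalence
\begin{equation}\label{eq:intro2}
\{V_{L,\BF}\text{-modules}\}\simeq\prod_{\Lambda\in L^*/L}\{\text{smooth }\CZ\text{-modules}\}
\end{equation}
(see Theorem \ref{th:main}).
It follows that $V_{L,\BF}$ is regular if and only if $\det G_L\neq0$ in $\BF$, and that for positive definite $L$ there are always exactly $\det G_L$ irreducible $\BN$-graded modules (see Theorem \ref{th:irr}).
When $\det G_L=0$ in $\BF$ there are infinitely many further irreducible modules, and we classify these too.
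For $\BF$ algebraically closed and uncountable, the irreducible modules are parametrized by the group $\Ext^1_\BZ(L^*/L,\BF((x))^\times)$ (see Theorem \ref{th:twist}).

We then turn to the simple quotient in characteristic $p>0$.
We prove that $\overline V_{L,\BF}$ is regular for every $L$ and every $p$, and that its irreducible modules are indexed by the elements of $L^*/L$ of order prime to $p$ (see Theorem \ref{th:quot}).
It is also $C_2$-cofinite (see Proposition \ref{prop:C2}).

In characteristic zero one obtains \eqref{eq:intro1} by exponentiating the action of the Heisenberg Lie algebra, which is impossible over a general ring.
Instead, we regard the normally ordered products of vertex operators on a given vector as products of invertible Laurent series over a commutative ring, and we factor these series by a lemma of Contou-Carr\`ere \cite{CC}.
The view of $V_L$ as a twist of a commutative algebra is due to Borcherds \cite{B2}.
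In characteristic zero, Beilinson \cite{Be} describes $V_L$-modules through a central extension of the loop group of a torus, and \eqref{eq:intro1} is an integral counterpart of that description.
Our use of Smith bases follows \cite{GL}.
Complete reducibility for simple quotients of modular Heisenberg vertex algebras was proved earlier by Li and Mu \cite{LM}.

Section \ref{sec:2} constructs the modules \eqref{eq:intro1}, and Section \ref{sec:3} shows that there are no others.
Section \ref{sec:4} proves \eqref{eq:intro2} and classifies the irreducible modules.
Section \ref{sec:5} treats the simple quotient.

Throughout, $R$ is a nonzero commutative ring, $\BF$ is a field, and $\BN$ is the set of nonnegative integers.
Tensor products are over $R$ unless indicated, and $(x+y)^n$ is expanded in nonnegative powers of $y$.

\section{Lattice vertex algebras and Heisenberg modules}\label{sec:2}

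In this section, we recall $V_{L,R}$ and attach a $V_{L,R}$-module to each Heisenberg module and each coset in $L^*/L$.

A \emph{module} for a vertex algebra $V$ over $R$ is an $R$-module $M$ with a linear map $Y_M\colon V\to\Hom(M,M((x)))$ such that $Y_M(\1,x)=1$ and
\begin{multline}\label{eq:jacobi}
z^{-1}\delta\Bigl(\frac{x-y}{z}\Bigr)Y_M(u,x)Y_M(v,y)-z^{-1}\delta\Bigl(\frac{y-x}{-z}\Bigr)Y_M(v,y)Y_M(u,x)\\
=x^{-1}\delta\Bigl(\frac{y+z}{x}\Bigr)Y_M(Y(u,z)v,y).
\end{multline}
No grading is assumed.
Taking $\Res_x$ expresses the modes of $u_nv$ through those of $u$ and $v$, with integer coefficients.
Hence a module structure is determined by the fields of a generating set of $V$, and submodules and homomorphisms may be tested on these fields.
For the same reason, the annihilator $\{v\mid Y_M(v,x)=0\}$ is an ideal of $V$.

Let $L$ be a nondegenerate even lattice, not necessarily definite, with basis $\gamma_1,\ldots,\gamma_d$ and dual lattice $L^*$.
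Put $\Gamma=\{\pm\gamma_1,\ldots,\pm\gamma_d\}$.

\begin{definition}
A \emph{Heisenberg module} is an $R$-module $U$ with series of operators
\[
S_\alpha(x)=1+\sum_{n\ge1}s_{\alpha,n}x^n,\qquad T_\alpha(x)=1+\sum_{n\ge1}r_{\alpha,n}x^{-n}\qquad(\alpha\in L)
\]
satisfying the following conditions.
\begin{itemize}
\item[(H1)] The $s_{\alpha,n}$ commute with one another, as do the $r_{\alpha,n}$. Moreover $S_{\alpha+\beta}=S_\alpha S_\beta$ and $T_{\alpha+\beta}=T_\alpha T_\beta$.
\item[(H2)] $T_\alpha(x)S_\beta(y)=(1-y/x)^{\la\alpha,\beta\ra}S_\beta(y)T_\alpha(x)$.
\item[(H3)] Each $u\in U$ is killed by all products $r_{\beta_1,n_1}\cdots r_{\beta_k,n_k}$ of sufficiently large weight $n_1+\cdots+n_k$.
\end{itemize}
\end{definition}

The basic example is the polynomial algebra $M(1)_R=R[s_{\gamma_i,n}\mid 1\le i\le d,\ n\ge1]$, graded by $\deg s_{\gamma_i,n}=n$.
Here $S_\alpha(x)$ is defined by (H1) and acts by multiplication, and $T_\alpha(x)$ is the algebra homomorphism sending $S_\beta(y)$ to $(1-y/x)^{\la\alpha,\beta\ra}S_\beta(y)$.
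Any other basis of $L$ also gives polynomial generators.
Over $\BC$ this is the usual Fock space, with
\begin{equation}\label{eq:exp}
S_\alpha(x)=\exp\Bigl(\sum_{n\ge1}\frac{\alpha(-n)}{n}x^n\Bigr),\qquad
T_\alpha(x)=\exp\Bigl(-\sum_{n\ge1}\frac{\alpha(n)}{n}x^{-n}\Bigr).
\end{equation}

More generally, let $B$ be a commutative $R$-algebra, and let $\alpha\mapsto b_\alpha(x)$ be a homomorphism from $L$ to the group
\[
G^-(B)=1+x^{-1}\Nil(B)[x^{-1}].
\]
Then $U(B,b)=M(1)_R\otimes B$ is a Heisenberg module under $S_\alpha(x)\otimes1$ and $T_\alpha(x)\otimes b_\alpha(x)$.
Condition (H3) holds because the coefficients of the $b_\alpha$ are weighted homogeneous polynomials in finitely many nilpotent elements, namely the nonconstant coefficients of the $b_{\gamma_i}$.

Fix a bimultiplicative map $\epsilon\colon L\times L\to\{\pm1\}$ with $\epsilon(\alpha,\beta)\epsilon(\beta,\alpha)=(-1)^{\la\alpha,\beta\ra}$.
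Choose a representative $\lambda_\Lambda$ of each $\Lambda\in L^*/L$, with $\lambda_L=0$.
If $L$ is positive definite, choose it of minimal norm.
Let $R\{\Lambda\}$ be the free $R$-module with basis $\{e^\mu\mid\mu\in\Lambda\}$, and for $\alpha\in L$ set
\[
e_\alpha e^\mu=\epsilon(\alpha,\mu-\lambda_\Lambda)e^{\alpha+\mu},\qquad x^\alpha e^\mu=x^{\la\alpha,\mu\ra}e^\mu .
\]
Thus $e_\alpha e_\beta=\epsilon(\alpha,\beta)e_{\alpha+\beta}$.
For a Heisenberg module $U$, define fields on $U\otimes R\{\Lambda\}$ by
\begin{equation}\label{eq:field}
Y_\alpha(x)=S_\alpha(x)T_\alpha(x)\otimes e_\alpha x^\alpha .
\end{equation}
By (H2),
\begin{equation}\label{eq:product}
Y_{\beta_1}(x_1)\cdots Y_{\beta_k}(x_k)
=\Delta\cdot\prod_iS_{\beta_i}(x_i)\prod_iT_{\beta_i}(x_i)\otimes e_{\beta_1+\cdots+\beta_k}\prod_ix_i^{\beta_i},
\end{equation}
where
\[
\Delta=\prod_{i<j}\epsilon(\beta_i,\beta_j)(x_i-x_j)^{\la\beta_i,\beta_j\ra}
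\]
is a unit of $\BZ((x_1))\cdots((x_k))$.

Put $V_{\Lambda,R}=M(1)_R\otimes R\{\Lambda\}$.
It is classical that $V_{L,\BC}$ is a vertex algebra with vacuum $\1=e^0$, and that each $V_{\Lambda,\BC}$ is a module for it, with $e^\alpha$ acting by \eqref{eq:field} (see \cite[\S\S6.4--6.5]{LL}).
By \eqref{eq:product}, the coefficients of the series $Y_{\beta_1}(x_1)\cdots Y_{\beta_k}(x_k)\1$ with $\beta_i\in\Gamma$ span $V_{L,\BZ}$ over $\BZ$.
So $V_{L,\BZ}$ is the vertex subring generated by $\{e^\gamma\mid\gamma\in\Gamma\}$; it is the integral form of \cite{DG,Mc}.
By base change, $V_{L,R}$ is a vertex algebra over $R$ with the same generators.

\begin{proposition}\label{prop:exist}
For every Heisenberg module $U$ and every $\Lambda\in L^*/L$, there is a unique $V_{L,R}$-module structure on $U\otimes R\{\Lambda\}$ in which $e^\alpha$ acts by \eqref{eq:field}.
\end{proposition}

\begin{proof}
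Only existence needs proof.
For $\nu\in\BN$, let $B_\nu$ be the quotient of $\BZ[b_{i,n}\mid1\le i\le d,\ n\ge1]$ by all monomials of weight greater than $\nu$, where $b_{i,n}$ has weight $n$.
Put $b_{\gamma_i}(x)=1+\sum_n b_{i,n}x^{-n}$ and $U_\nu=U(B_\nu,b)$.
This is a Heisenberg module over $\BZ$, and it is free as an abelian group.

Through \eqref{eq:exp}, the space $\BC\otimes_\BZ U_\nu$ is a level-one module for the Heisenberg Lie algebra with generators $\alpha(n)$, $n\neq0$.
With $\deg b_{i,n}=-n$, it is graded and bounded below.
Every such module is a direct sum of copies of $M(1)_\BC$ \cite[Theorem 1.7.3]{FLM}.
Hence $U_\nu\otimes_\BZ\BC\{\Lambda\}$ is a direct sum of copies of $V_{\Lambda,\BC}$.
Its subgroup $U_\nu\otimes_\BZ\BZ\{\Lambda\}$ is stable under the fields \eqref{eq:field}, so it is a $V_{L,\BZ}$-module.
Base change proves the proposition for $R\otimes_\BZ U_\nu$.

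Now let $u\in U$ be killed by the products in (H3) of weight greater than $\nu$.
By (H2), the map $f\otimes g(b_{i,n})\mapsto f\,g(r_{\gamma_i,n})u$ is a homomorphism of Heisenberg modules $R\otimes_\BZ U_\nu\to U$ whose image contains $u$.
Thus $U=U'/U''$, where $U'$ is a direct sum of modules $R\otimes_\BZ U_\nu$.
Since $U''\otimes R\{\Lambda\}$ is stable under \eqref{eq:field}, it is a submodule of $U'\otimes R\{\Lambda\}$, and we pass to the quotient.
\end{proof}

For a family $\bU=(U_\Lambda)_{\Lambda\in L^*/L}$ of Heisenberg modules, we obtain the $V_{L,R}$-module
\[
\CF(\bU)=\bigoplus_{\Lambda\in L^*/L}U_\Lambda\otimes R\{\Lambda\}.
\]
The functor $\CF$ is exact and faithful, and it preserves direct sums.

\section{Modules of $V_{L,R}$ over a commutative ring}\label{sec:3}

In this section, we prove that $\CF$ is an equivalence for every ring $R$.

\subsection{Laurent series and normally ordered products}

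For a commutative ring $A$, put $G^+(A)=A[[x]]^\times$.
Let $G^0(A)$ be the group of Laurent polynomials $\sum_n\pi_nx^n$ whose coefficients are orthogonal idempotents with sum $1$.
The following lemma is due to Contou-Carr\`ere (see also \cite[\S2]{OZ}); we include a proof.

\begin{lemma}[\cite{CC}]\label{lem:CC}
We have $A((x))^\times=G^+(A)\times G^0(A)\times G^-(A)$.
\end{lemma}

\begin{proof}
Let $f$ be a unit, and let $v_{\mathfrak p}(f)$ be its order modulo a prime ideal $\mathfrak p$.
We have $v_{\mathfrak p}(f)=-v_{\mathfrak p}(f^{-1})$, so the function $\mathfrak p\mapsto v_{\mathfrak p}(f)$ is bounded.
Its level sets are closed, being given by $v_{\mathfrak p}(f)\ge n$ and $v_{\mathfrak p}(f^{-1})\ge-n$.
They therefore form a finite partition of $\Spec A$ into open and closed sets, which defines an element of $G^0(A)$.

After dividing by this element, we may assume that $v_{\mathfrak p}(f)=0$ for all $\mathfrak p$.
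Then the constant term of $f$ is a unit, and the coefficients of its polar part generate a nilpotent ideal $I$.
So $f\in G^+(A)\bigl(1+I((x))\bigr)$.
If $g\in I^j((x))$ has polar part $g_-$ and regular part $g_+$, then
\[
1+g\in(1+g_+)(1+g_-)\bigl(1+I^{2j}((x))\bigr).
\]
After finitely many steps we obtain $f\in G^+(A)G^-(A)$.

For uniqueness, suppose that $f^+f^0f^-=1$.
Reduction modulo all primes gives $f^0=1$.
Then $f^-\in A[[x]]$, so $f^-=f^+=1$.
\end{proof}

By uniqueness, the factorization commutes with ring homomorphisms.
In particular, if $f$ and $f^{-1}$ have coefficients in a subring of $A$, then so do the three factors of $f$.

Now let $M$ be any $V_{L,R}$-module, and write $Y_\alpha(x)=Y_M(e^\alpha,x)$.
For $w\in M$ define
\[
N(\beta_1,x_1;\ldots;\beta_k,x_k)w=\Delta^{-1}Y_{\beta_1}(x_1)\cdots Y_{\beta_k}(x_k)w\in M((x_1))\cdots((x_k)).
\]
For $k=0$ this is $w$.

\begin{lemma}\label{lem:N}
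\begin{itemize}
\item[\rm(i)] $N(\alpha,y+z;\beta,y)=Y_M(S_\alpha(z)e^{\alpha+\beta},y)$.
\item[\rm(ii)] $N(\beta_1,x_1;\ldots;\beta_k,x_k)w$ is invariant under permutations of the pairs $(\beta_i,x_i)$.
\item[\rm(iii)] If $Y_{\beta_i}(x)w\in x^{-\nu}M[[x]]$, then all exponents of $x_i$ in this series are at least $-\nu$.
\item[\rm(iv)] $N(\beta_1,x_1;\ldots;\beta_k,x_k;\alpha,y;-\alpha,y)w=N(\beta_1,x_1;\ldots;\beta_k,x_k)w$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $Y(e^\alpha,z)e^\beta=\epsilon(\alpha,\beta)z^{\la\alpha,\beta\ra}S_\alpha(z)e^{\alpha+\beta}$.
Multiplying \eqref{eq:jacobi} by $\epsilon(\alpha,\beta)z^{-\la\alpha,\beta\ra}$ therefore gives
\begin{multline*}
z^{-1}\delta\Bigl(\frac{x-y}{z}\Bigr)N(\alpha,x;\beta,y)-z^{-1}\delta\Bigl(\frac{y-x}{-z}\Bigr)N(\beta,y;\alpha,x)\\
=x^{-1}\delta\Bigl(\frac{y+z}{x}\Bigr)Y_M(S_\alpha(z)e^{\alpha+\beta},y).
\end{multline*}
Taking $\Res_z$ shows that $N(\alpha,x;\beta,y)=N(\beta,y;\alpha,x)$.
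This operator thus maps $M$ into $M((x,y))=M[[x,y]][x^{-1},y^{-1}]$.
The left side now equals $x^{-1}\delta(\frac{y+z}{x})N(\alpha,x;\beta,y)$, and taking $\Res_x$ gives (i).

For (ii), consider the transposition of $i$ and $i+1$.
First multiply $Y_{\beta_1}(x_1)\cdots Y_{\beta_k}(x_k)w$ by the factor of $\Delta^{-1}$ indexed by $(i,i+1)$.
By the case $k=2$, the result is invariant under the transposition and lies in
\[
M((x_1))\cdots((x_i,x_{i+1}))\cdots((x_k)).
\]
The product of the other factors is an invariant element of the corresponding ring of series over $\BZ$.
This proves (ii).

For (iii), we may assume $i=k$ by (ii), and $\Delta^{-1}$ contains no negative powers of $x_k$.

Finally, in $M((x_1))\cdots((x_k))((x,y))$ the series $N(\beta_1,x_1;\ldots;\beta_k,x_k;\alpha,x;-\alpha,y)w$ equals
\[
\prod_i(x_i-x)^{-\la\beta_i,\alpha\ra}(x_i-y)^{\la\beta_i,\alpha\ra}\cdot N(\beta_1,x_1;\ldots;\beta_k,x_k)N(\alpha,x;-\alpha,y)w .
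\]
Set $x=y$. Since $N(\alpha,y;-\alpha,y)=1$ by (i), we obtain (iv).
\end{proof}

\subsection{The equivalence with Heisenberg modules}

Let $\CO=M(1)_R\otimes R[L]$, where $R[L]$ is the ordinary group algebra with basis $\{e^\alpha\}$.
This is a commutative algebra whose underlying $R$-module is $V_{L,R}$.
On $\CF(\bU)$, let $\pi_\mu$ denote the projection onto $U_{\mu+L}\otimes e^\mu$, for $\mu\in L^*$.

\begin{proposition}\label{prop:sub}
Every $V_{L,R}$-submodule of $\CF(\bU)$ is stable under all $s_{\alpha,n}$, $r_{\alpha,n}$, $e_\alpha$ and $\pi_\mu$.
Hence it equals $\CF(\bU')$ for a family of Heisenberg submodules $U'_\Lambda\subset U_\Lambda$.
\end{proposition}

\begin{proof}
Fix $w\in\CF(\bU)$.
The operators $r_{\alpha,n}$ and $\pi_\mu$ generate a commutative $R$-algebra.
Let $B$ be its quotient by the annihilator of $w$.
In $B$, almost all $\pi_\mu$ vanish and their sum is $1$.
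Also $T_\alpha(x)\in G^-(B)$ by (H3).
Thus
\[
a_\alpha(x)=S_\alpha(x)e^\alpha\cdot\Bigl(\sum_\mu\pi_\mu x^{\la\alpha,\mu\ra}\Bigr)\cdot T_\alpha(x)\in(\CO\otimes B)((x))
\]
is a unit with inverse $a_{-\alpha}(x)$, written in the form of Lemma \ref{lem:CC}.

The subalgebra generated by the coefficients of all $a_\alpha(x)$ therefore contains the coefficients of the three factors.
These generate $\CO\otimes B$, since $\mu$ is determined by the integers $\la\gamma_i,\mu\ra$.
So $\CO\otimes B$ is spanned by the coefficients of the products $a_{\beta_1}(x_1)\cdots a_{\beta_k}(x_k)$.

By \eqref{eq:product}, the linear map
\[
\CO\otimes B\to\CF(\bU),\qquad fe^\beta\otimes b\mapsto f e_\beta bw\quad(f\in M(1)_R)
\]
sends such a product to $N(\beta_1,x_1;\ldots;\beta_k,x_k)w$.
Its image thus lies in the submodule generated by $w$.
The image contains $s_{\alpha,n}w$, $r_{\alpha,n}w$, $e_\alpha w$ and $\pi_\mu w$.
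\end{proof}

\begin{proposition}\label{prop:cover}
Let $M$ be a $V_{L,R}$-module and $w\in M$.
Then $w$ lies in the image of a homomorphism $\CF(\bU)\to M$ for some family $\bU$.
\end{proposition}

\begin{proof}
Choose $\nu\in\BN$ with $Y_\gamma(x)w\in x^{-\nu}M[[x]]$ for all $\gamma\in\Gamma$.
Let $A$ be the commutative $R$-algebra with generators $a_{\gamma,n}$ $(\gamma\in\Gamma,\ n\ge-\nu)$ and relations
\[
a_\gamma(x)a_{-\gamma}(x)=1,\qquad\text{where }a_\gamma(x)=\sum_{n\ge-\nu}a_{\gamma,n}x^n .
\]
There is a linear map $\Phi\colon A\to M$ such that
\begin{equation}\label{eq:Phi}
\Phi\bigl(a_{\beta_1}(x_1)\cdots a_{\beta_k}(x_k)\bigr)=N(\beta_1,x_1;\ldots;\beta_k,x_k)w\qquad(\beta_i\in\Gamma).
\end{equation}
Indeed, parts (ii) and (iii) of Lemma \ref{lem:N} define it on the polynomial algebra in the $a_{\gamma,n}$, and part (iv) says that it kills the ideal of relations.

Extend $\gamma\mapsto a_\gamma(x)$ to a homomorphism $L\to A((x))^\times$.
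Write $a_\alpha=a_\alpha^+a_\alpha^0a_\alpha^-$ as in Lemma \ref{lem:CC}; each factor is multiplicative in $\alpha$.
Let $B\subset A$ be the subalgebra generated by the coefficients of all $a^0_\alpha$ and $a^-_\alpha$.
For $\gamma\in\Gamma$, the series $a^0_\gamma a^-_\gamma=a_\gamma/a_\gamma^+$ has a pole of order at most $\nu$.
So there is an algebra homomorphism
\[
\rho\colon A\to\CO\otimes B,\qquad a_\alpha(x)\mapsto S_\alpha(x)e^\alpha\otimes a^0_\alpha(x)a^-_\alpha(x).
\]
By uniqueness of factorization, $\rho$ sends $a^+_\alpha$, $a^0_\alpha$, $a^-_\alpha$ to $S_\alpha e^\alpha\otimes1$, $1\otimes a^0_\alpha$, $1\otimes a^-_\alpha$, respectively.
Hence $\rho$ is surjective.
It has a left inverse, given by the inclusion of $B$ together with $e^\alpha\mapsto a_\alpha^+(0)$ and $S_\alpha(x)\mapsto a^+_\alpha(x)/a^+_\alpha(0)$.
So $\rho$ is an isomorphism.

Identify $\CO\otimes B$ with $X=V_{L,R}\otimes B$, and equip $X$ with the fields
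\[
Y^X_\alpha(x)=Y(e^\alpha,x)\otimes a^0_\alpha(x)a^-_\alpha(x).
\]
For $\lambda\in L^*$, let $\varepsilon_\lambda$ be the product over $i$ of the coefficients of $x^{\la\gamma_i,\lambda\ra}$ in $a^0_{\gamma_i}(x)$.
These are orthogonal idempotents of $B$, almost all zero, with sum $1$, and $a^0_\alpha(x)=\sum_\lambda\varepsilon_\lambda x^{\la\alpha,\lambda\ra}$.
The bijection
\[
V_{L,R}\otimes\varepsilon_\lambda B\to U(\varepsilon_\lambda B,\varepsilon_\lambda a^-)\otimes R\{\lambda+L\},\qquad
fe^\beta\otimes b\mapsto(f\otimes b)\otimes e_\beta e^\lambda
\]
carries $Y^X_\alpha(x)$ to \eqref{eq:field}.
Thus $X$ is a $V_{L,R}$-module of the form $\CF(\bU)$.

By \eqref{eq:product}, in $X$ we have
\[
N(\beta_1,x_1;\ldots;\beta_k,x_k)(\1\otimes1)=\rho\bigl(a_{\beta_1}(x_1)\cdots a_{\beta_k}(x_k)\bigr).
\]
Apply $\Psi=\Phi\rho^{-1}$, use \eqref{eq:Phi}, and multiply by $\Delta$.
This gives
\[
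\Psi\bigl(Y^X_{\beta_1}(x_1)\cdots Y^X_{\beta_k}(x_k)(\1\otimes1)\bigr)=Y_{\beta_1}(x_1)\cdots Y_{\beta_k}(x_k)w\qquad(\beta_i\in\Gamma).
\]
The coefficients of the series inside $\Psi$ span $X$, because $\rho$ is surjective.
Hence $\Psi$ intertwines the fields of the generators $e^\gamma$, $\gamma\in\Gamma$.
It is therefore a module homomorphism, and $\Psi(\1\otimes1)=w$.
\end{proof}

We can now prove the main theorem of this section.

\begin{theorem}\label{th:equiv}
For every nondegenerate even lattice $L$ and every commutative ring $R$, the functor $\CF$ is an equivalence from the category of $L^*/L$-indexed families of Heisenberg modules to the category of $V_{L,R}$-modules.
\end{theorem}

\begin{proof}
The graph of a homomorphism $\theta\colon\CF(\bU)\to\CF(\bU')$ is a submodule of $\CF(\bU\oplus\bU')$.
By Proposition \ref{prop:sub}, $\theta$ commutes with all $\pi_\mu$, $e_\alpha$, $s_{\alpha,n}$ and $r_{\alpha,n}$.
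Hence $\theta=\bigoplus_\Lambda\theta_\Lambda\otimes1$ with Heisenberg homomorphisms $\theta_\Lambda$, and $\CF$ is fully faithful.

By Proposition \ref{prop:cover}, any module $M$ is a quotient of some $\CF(\bU)$.
The kernel is $\CF(\bU')$ with $\bU'\subset\bU$, so $M\cong\CF(\bU/\bU')$.
\end{proof}

The vertex algebra $V_{L,R}$ is $\BZ$-graded by $\deg(fe^\alpha)=\deg f+\la\alpha,\alpha\ra/2$.
In a graded module, the mode $v_n$ is required to have degree $\deg v-n-1$.
In a graded Heisenberg module, $s_{\alpha,n}$ and $r_{\alpha,n}$ are required to have degrees $n$ and $-n$.
For $\mu\in\Lambda$ put
\[
h(\mu)=\tfrac12\bigl(\la\mu,\mu\ra-\la\lambda_\Lambda,\lambda_\Lambda\ra\bigr)\in\BZ .
\]

\begin{proposition}\label{prop:grading}
The rule $\deg(u\otimes e^\mu)=\deg u+h(\mu)$ gives a bijection between the $\BZ$-gradings of $\bU$ and those of the $V_{L,R}$-module $\CF(\bU)$.
If $L$ is positive definite, $\BN$-gradings correspond to $\BN$-gradings.
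\end{proposition}

\begin{proof}
A grading of $\bU$ gives one of $\CF(\bU)$ by \eqref{eq:field}.
Conversely, let $\CF(\bU)$ be graded, and extend scalars to $R[t,t^{-1}]$.
Let $\tau$ act as $t^n$ in degree $n$, and let $\sigma=\sum_\mu t^{h(\mu)}\pi_\mu$.
Then
\[
\tau Y_\alpha(x)\tau^{-1}=t^{\la\alpha,\alpha\ra/2}Y_\alpha(tx)=\sigma\bigl(S_\alpha(tx)T_\alpha(tx)\otimes e_\alpha x^\alpha\bigr)\sigma^{-1}.
\]
The series $S_\alpha(tx)$ and $T_\alpha(tx)$ again satisfy (H1)--(H3).
So $\sigma^{-1}\tau$ is an isomorphism between two modules in the image of $\CF$.
By Theorem \ref{th:equiv} over $R[t,t^{-1}]$, it commutes with $\pi_\mu$ and $e_\alpha$, and it conjugates $s_{\alpha,n}$ to $t^ns_{\alpha,n}$ and $r_{\alpha,n}$ to $t^{-n}r_{\alpha,n}$.

Hence each $U_\Lambda\otimes e^\mu$ is graded, and $\deg-h(\mu)$ is a grading of the Heisenberg module $U_\Lambda$ that does not depend on $\mu$.
For the last assertion, note that in the positive definite case the minimum of $h$ on $\Lambda$ is $0$.
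\end{proof}

\section{The module category and its irreducible objects}\label{sec:4}

In this section, we reduce Heisenberg modules to modules over a polynomial algebra, and then read off the irreducible $V_{L,\BF}$-modules.

\subsection{Reduction to a polynomial algebra}

We need a Stone--von Neumann theorem for the Heisenberg double of the ring of symmetric functions (cf.\ \cite[Theorem 2.11]{SY}).

\begin{lemma}\label{lem:SvN}
Let $P=R[\xi_{i,n}]$ and $Q=R[\eta_{i,n}]$ $(1\le i\le d,\ n\ge1)$ be polynomial algebras, with $\xi_{i,n}$ and $\eta_{i,n}$ of weight $n$.
Put $\xi_i(y)=1+\sum_n\xi_{i,n}y^n$ and $\eta_i(z)=1+\sum_n\eta_{i,n}z^n$.
Suppose that $P$ and $Q$ act on an $R$-module $U$, that
\[
\eta_i(z)\xi_j(y)=(1-yz)^{-\delta_{ij}}\xi_j(y)\eta_i(z),
\]
and that each vector is killed by $Q_{>n}$ for some $n$.
Let $\Omega$ be the common kernel of the $\eta_{i,n}$.
Then the action map $P\otimes\Omega\to U$ is bijective.
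\end{lemma}

\begin{proof}
Let $\eta_i(z)$ act on $P$ by the algebra homomorphism $\xi_j(y)\mapsto(1-yz)^{-\delta_{ij}}\xi_j(y)$.
Then $g(f\omega)=(g\cdot f)\omega$ for $g\in Q$, $f\in P$ and $\omega\in\Omega$.

The resulting pairing $Q_n\times P_n\to P_0=R$ is perfect.
Indeed, for $d=1$ its generating function on monomials is $\prod_{k,l}(1-y_kz_l)^{-1}$.
It is thus the Hall inner product on products of complete symmetric functions, which is unimodular since the Schur functions form an orthonormal $\BZ$-basis \cite[\S I.4]{Mac}.
The general case is a tensor power of this one.

Choose dual homogeneous bases $\{f_\kappa\}$ of $P$ and $\{g_\kappa\}$ of $Q$, and let $|\kappa|$ denote the weight.
Then $g_\kappa f_{\kappa'}\omega=\delta_{\kappa\kappa'}\omega$ whenever $|\kappa|\ge|\kappa'|$.
If a finite sum $\sum f_\kappa\omega_\kappa$ vanishes and some $\omega_\kappa\neq0$, applying $g_\kappa$ for such a $\kappa$ of maximal weight gives a contradiction.
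This proves injectivity.

If $Q_{>n}u=0$, then $g_\kappa u\in\Omega$ for $|\kappa|=n$, and $u-\sum_{|\kappa|=n}f_\kappa g_\kappa u$ is killed by $Q_{\ge n}$.
Surjectivity follows by induction on $n$.
\end{proof}

By the Smith normal form, $L$ has bases $\{\alpha_i\}$ and $\{\alpha_i'\}$ with
\[
\la\alpha_i',\alpha_j\ra=m_i\delta_{ij},\qquad m_i\ge1,\qquad m_1\mid m_2\mid\cdots\mid m_d .
\]
The vectors $\alpha_i/m_i$ form a basis of $L^*$, and
\begin{equation}\label{eq:disc}
L^*/L\xrightarrow{\ \sim\ }\bigoplus_i\BZ/m_i\BZ,\qquad\mu+L\mapsto(\la\alpha_i,\mu\ra)_i .
\end{equation}
From now on we assume one of the following; every field is covered.
\begin{itemize}
\item[(I)] $\det G_L$ is a unit of $R$. In this case put $q_i=1$.
\item[(II)] $pR=0$ for a prime $p$. In this case let $q_i$ be the largest power of $p$ dividing $m_i$.
\end{itemize}
In both cases $k_i=m_i/q_i$ is a unit of $R$, and $(1-t)^{q_i}=1-t^{q_i}$ in $R[t]$.
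Define graded polynomial algebras, with $\deg c_{i,n}=n$, by
\[
\CZ=R[c_{i,n}\mid1\le i\le d,\ n\in\BZ,\ q_i\nmid n],\qquad Z=R[c_{i,n}\mid1\le i\le d,\ n>0,\ q_i\nmid n].
\]
A $\CZ$-module is \emph{smooth} if each vector is killed by all but finitely many monomials in the $c_{i,n}$ with $n<0$.
We regard $Z$ as the smooth $\CZ$-module on which these variables act as zero.

\begin{theorem}\label{th:main}
Assume {\rm(I)} or {\rm(II)}.
There is an equivalence
\[
(\Omega_\Lambda)_{\Lambda\in L^*/L}\longmapsto\bigoplus_\Lambda P\otimes\Omega_\Lambda\otimes R\{\Lambda\}
\]
from the category of families of smooth $\CZ$-modules to the category of $V_{L,R}$-modules.
The module $V_{\Lambda,R}$ corresponds to $Z$ placed at $\Lambda$.
Gradings on the two sides correspond, with $\deg\xi_{i,n}=q_in$ and $\deg e^\mu=h(\mu)$.

In particular, in case {\rm(I)} every $V_{L,R}$-module is isomorphic to $\bigoplus_\Lambda\Omega_\Lambda\otimes V_{\Lambda,R}$ for some $R$-modules $\Omega_\Lambda$.
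\end{theorem}

\begin{proof}
By Theorem \ref{th:equiv} and Proposition \ref{prop:grading}, it is enough to analyze a Heisenberg module $U$.
Put
\[
S_i(x)=S_{\alpha_i}(x),\qquad T_i(x)=T_{\alpha_i'}(x)^{-1/k_i}.
\]
The power is defined by the binomial series, whose coefficients lie in $\BZ[1/k_i]$.
Conjugation by $S_j(y)$ commutes with taking this power, so (H2) is equivalent to
\begin{equation}\label{eq:diag}
T_i(x)S_j(y)=(1-y^{q_i}/x^{q_i})^{-\delta_{ij}}S_j(y)T_i(x).
\end{equation}

Let $S_i^\circ$ and $T_i^\circ$ be obtained from $S_i$ and $T_i$ by keeping only the exponents divisible by $q_i$.
Apart from their constant term $1$, the quotients $S_i/S_i^\circ$ and $T_i/T_i^\circ$ contain no exponent divisible by $q_i$.
We may therefore define operators $\xi_{i,n}$, $\eta_{i,n}$ and $c_{i,n}$ by
\begin{equation}\label{eq:split}
\begin{aligned}
S_i^\circ(x)&=\xi_i(x^{q_i}),&\qquad S_i(x)&=S_i^\circ(x)\Bigl(1+\sum_{n>0,\ q_i\nmid n}c_{i,n}x^n\Bigr),\\
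T_i^\circ(x)&=\eta_i(x^{-q_i}),&\qquad T_i(x)&=T_i^\circ(x)\Bigl(1+\sum_{n<0,\ q_i\nmid n}c_{i,n}x^n\Bigr).
\end{aligned}
\end{equation}
The scalar factor in \eqref{eq:diag} is a series in $x^{-q_i}$ and $y^{q_j}$.
Hence \eqref{eq:diag} remains true when $S_j$ is replaced by $S_j^\circ$, or $T_i$ by $T_i^\circ$, or both.
It follows that the $\xi_{i,n}$ and $\eta_{i,n}$ satisfy the relations of Lemma \ref{lem:SvN}, and that each $c_{i,n}$ commutes with all the operators in \eqref{eq:split}.
Conversely, operators $\xi,\eta,c$ with these properties define, through \eqref{eq:split}, series satisfying \eqref{eq:diag}, and hence (H1) and (H2).

All of these substitutions are invertible, polynomial and homogeneous.
So (H3) holds if and only if each vector is killed by some $Q_{>n}$ and $U$ is a smooth $\CZ$-module.
By Lemma \ref{lem:SvN}, the functor $U\mapsto\Omega=\bigcap\ker\eta_{i,n}$ is thus an equivalence from Heisenberg modules to smooth $\CZ$-modules, with inverse $\Omega\mapsto P\otimes\Omega$.
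Homogeneity gives the assertion on gradings.

Finally, \eqref{eq:split} identifies the algebra $M(1)_R$ with $P\otimes Z$.
The $\eta_{i,n}$, and the $c_{i,n}$ with $n<0$, kill $1$ and commute with $Z$.
Hence $Z\subset\Omega$ for this module, and Lemma \ref{lem:SvN} forces $\Omega=Z$.
In case (I) we have $\CZ=Z=R$.
\end{proof}

\subsection{The classification of irreducible modules}

Let $R=\BF$ be a field.
For a maximal ideal $\fm$ of $Z$, put
\[
W_{\Lambda,\fm}=V_{\Lambda,\BF}/\fm V_{\Lambda,\BF}.
\]
Let $\fm_0$ be the ideal of $Z$ generated by all its variables, and write $W_\Lambda=W_{\Lambda,\fm_0}$.
A nonzero graded module is called an irreducible graded module if it has no nonzero proper graded submodule.

\begin{theorem}\label{th:irr}
Let $L$ be a nondegenerate even lattice and $\BF$ any field.
\begin{itemize}
\item[\rm(i)] The modules $W_{\Lambda,\fm}$ are irreducible and pairwise inequivalent, and every irreducible $V_{L,\BF}$-module is isomorphic to one of them.
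\item[\rm(ii)] If $L$ is positive definite, then up to a shift of grading there are exactly $\det G_L$ irreducible $\BN$-graded modules, namely the $W_\Lambda$. The graded dimension of $W_\Lambda$ is
\[
\sum_{\mu\in\Lambda}t^{h(\mu)}\prod_{i=1}^d\prod_{n\ge1}(1-t^{q_in})^{-1}.
\]
\item[\rm(iii)] If $\det G_L\ne0$ in $\BF$, then every $V_{L,\BF}$-module is a direct sum of the irreducible modules $V_{\Lambda,\BF}$.
Otherwise no $V_{\Lambda,\BF}$ is completely reducible, and there are infinitely many inequivalent irreducible modules.
\end{itemize}
\end{theorem}

\begin{proof}
We apply Theorem \ref{th:main}.

(i) A nonzero smooth $\CZ$-module contains a nonzero vector killed by all $c_{i,n}$ with $n<0$.
As $\CZ$ is commutative, these variables vanish on any simple smooth module.
The simple smooth modules are therefore the $Z/\fm$.

(ii) Let $\Omega$ be an irreducible $\BN$-graded $\CZ$-module, and let $\omega\ne0$ be homogeneous of lowest degree.
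The variables of negative degree kill $\omega$, so $\Omega=Z\omega$.
The graded submodule $\fm_0\omega$ is proper, hence zero.
Thus $\Omega\cong Z/\fm_0$ up to a shift.
The graded dimension is that of $P\otimes\BF\{\Lambda\}$.

(iii) In the first case $\CZ=Z=\BF$.
In the second case some $q_i>1$, so $Z$ is a polynomial algebra in infinitely many variables.
It is then not semisimple, and it has infinitely many maximal ideals.
\end{proof}

The additional modules are obtained by multiplying the vertex operators by Laurent series.
For such twists in characteristic zero, compare \cite[\S1.5]{Be}.

\begin{theorem}\label{th:twist}
Let $\BF$ be algebraically closed, and put $K=\BF((x))$.
For $\phi\in\Hom(L,K^\times)$, the fields $\phi(\alpha)Y_\alpha(x)$ define an irreducible $V_{L,\BF}$-module $W^\phi$ on the space $W_L$.
We have $W^\phi\cong W^\psi$ if and only if $\phi/\psi$ extends to a homomorphism $L^*\to K^\times$.

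The modules $W^\phi$ are, up to isomorphism, exactly the $W_{\Lambda,\fm}$ with $Z/\fm=\BF$.
If $\BF$ is uncountable, they exhaust the irreducible modules, which are then parametrized by
\[
\Hom(L,K^\times)/\operatorname{im}\Hom(L^*,K^\times)=\Ext^1_\BZ(L^*/L,K^\times).
\]
\end{theorem}

\begin{proof}
Write $\phi(\alpha)=\chi(\alpha)x^{\la\alpha,\lambda\ra}\phi^+_\alpha(x)$ with $\chi(\alpha)\in\BF^\times$, $\lambda\in L^*$ and $\phi_\alpha^+\in1+x\BF[[x]]$.
Let $U$ be the Heisenberg module $M(1)_\BF/\fm_0M(1)_\BF$ with $S_\alpha$ replaced by $\phi^+_\alpha S_\alpha$.
The map $u\otimes e^\beta\mapsto\chi(\beta)^{-1}u\otimes e_\beta e^\lambda$ identifies $W^\phi$ with the module $U\otimes\BF\{\lambda+L\}$.

The $T_\alpha$ are unchanged, so the space $\Omega$ of $U$ is one-dimensional.
Put $f_i=\phi^+_{\alpha_i}$, and let $f_i^\circ$ be its part with exponents divisible by $q_i$.
Before twisting we have $S_i=S_i^\circ$.
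So, for $n>0$, the operator $c_{i,n}$ acts on $U$ as the coefficient of $x^n$ in $f_i/f_i^\circ$.
All systems of scalars arise in this way, and hence the $W^\phi$ are the $W_{\Lambda,\fm}$ with $Z/\fm=\BF$.

The series $f_i/f_i^\circ$ determines, and is determined by, the class of $f_i$ modulo $1+x^{q_i}\BF[[x^{q_i}]]$.
By \eqref{eq:disc}, a complete invariant of $W^\phi$ is thus given by the classes of the $\phi(\alpha_i)$ modulo
\[
\BF^\times\,x^{m_i\BZ}\,\bigl(1+x^{q_i}\BF[[x^{q_i}]]\bigr)=(K^\times)^{m_i}.
\]
Since the $\alpha_i/m_i$ form a basis of $L^*$, this is the stated criterion.

Finally, $Z/\fm$ is a field of countable dimension over $\BF$.
If $\BF$ is uncountable, it is algebraic over $\BF$, and so equals $\BF$.
\end{proof}

\section{The simple quotient of $V_{L,\BF}$}\label{sec:5}

In this section, $\BF$ is any field of characteristic $p>0$.
Put $J=\fm_0V_{L,\BF}$.
By \eqref{eq:split}, $\fm_0M(1)_\BF$ is the ideal of the algebra $M(1)_\BF$ generated by the set
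\[
\Sigma=\{s_{\alpha_i,n}\mid1\le i\le d,\ n>0,\ q_i\nmid n\}.
\]
By Proposition \ref{prop:sub}, $J$ is therefore the submodule of $V_{L,\BF}$ generated by $\Sigma$.
For positive definite $L$, it is the radical of the invariant form by the main theorem of \cite{GL} (see \cite[Theorem 4.9]{MZ} for type $A_n$).
We do not use this fact in the proofs.

We say that a series is a \emph{series in $x^q$} if all its exponents are divisible by $q$.

\begin{lemma}\label{lem:ann}
Let $U\neq0$ be a Heisenberg module and $M=U\otimes\BF\{\Lambda\}$.
Then $\Sigma$ lies in the annihilator of $M$ if and only if all $c_{i,n}$ vanish on $U$ and the order of $\Lambda$ in $L^*/L$ is prime to $p$.
\end{lemma}

\begin{proof}
Fix $i$ and $\mu\in\Lambda$.
Put $\alpha=\alpha_i$, $q=q_i$, $l=\la\alpha,\mu\ra$ and $f(x)=x^lS_\alpha(x)T_\alpha(x)$.
By Lemma \ref{lem:N}(i) and \eqref{eq:product}, on $U\otimes e^\mu$ we have
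\[
Y_M(S_\alpha(z)\1,y)=y^{-l}S_\alpha(y)^{-1}f(y+z)T_\alpha(y)^{-1}.
\]
Here $S_\alpha(y)$ is invertible on $U((y))$ and $T_\alpha(y)$ is invertible on $U[y,y^{-1}]$.
So the fields of the $s_{\alpha,n}$ with $q\nmid n$ vanish on $U\otimes e^\mu$ if and only if $f(y+z)$ is a series in $z^q$.
This holds if and only if $f(x)$ is a series in $x^q$, because for $n=p^jn'$ with $p\nmid n'$ we have
\[
(y+z)^n=(y^{p^j}+z^{p^j})^{n'}=y^n+n'y^{n-p^j}z^{p^j}+\cdots.
\]

We claim that $f$ is a series in $x^q$ if and only if $x^l$, $S_\alpha$ and $T_\alpha$ all are.
One direction is clear, so suppose that $f$ is a series in $x^q$.
Write $S_\alpha=S^\circ C$ and $T_\alpha=DT^\circ$, where $S^\circ$ and $T^\circ$ are the parts with exponents divisible by $q$.
Since $q\mid\la\alpha,\alpha\ra$, the argument following \eqref{eq:split} shows that the coefficients of $C$ commute with those of $D$.
Let $A$ be the commutative algebra that they generate, modulo the annihilator of a nonzero vector $u\in U$.
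Then $C\in G^+(A)$, and $D\in G^-(A)$ by (H3).

The unit $Cx^lD=(S^\circ)^{-1}f\,(T^\circ)^{-1}$ of $A((x))$ lies in $A((x^q))$, and hence so does its inverse.
Factor it by Lemma \ref{lem:CC} in the variable $x^q$.
Uniqueness in $A((x))$ shows that $C$, $x^l$ and $D$ lie in $A((x^q))$.
As $u$ was arbitrary, the claim follows.

Thus $\Sigma$ annihilates $M$ if and only if, for all $i$ and all $\mu\in\Lambda$, we have $q_i\mid\la\alpha_i,\mu\ra$ and both $S_{\alpha_i}$ and $T_{\alpha_i}$ are series in $x^{q_i}$.
By \eqref{eq:disc}, the divisibility conditions say that $\Lambda$ has order prime to $p$.
The conditions on the $S_{\alpha_i}$ say that $c_{i,n}=0$ for $n>0$.

It remains to pass from the basis $\{\alpha_i\}$ to $\{\alpha_i'\}$.
Write $\alpha_i'=\sum_jn_{ij}\alpha_j$.
Since $\alpha_i'\in m_iL^*$, the integer $n_{ij}m_j=\la\alpha_i',\alpha_j'\ra$ is divisible by $m_i$, so $q_i\mid n_{ij}q_j$.
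If each $T_{\alpha_j}$ is a series in $x^{q_j}$, then in characteristic $p$ the product $T_{\alpha_i'}=\prod_jT_{\alpha_j}^{n_{ij}}$ is a series in $x^{q_i}$.
The converse follows by exchanging the two bases.
Hence the conditions on the $T_{\alpha_i}$ say that $T_i=T_i^\circ$ for all $i$, that is, $c_{i,n}=0$ for $n<0$.
\end{proof}

\begin{theorem}\label{th:quot}
Let $L$ be a nondegenerate even lattice and $\BF$ a field of characteristic $p>0$.
Write $|\det G_L|=ap^r$ with $p\nmid a$.
\begin{itemize}
\item[\rm(i)] $J$ is the largest proper graded ideal of $V_{L,\BF}$, and $\overline V_{L,\BF}=V_{L,\BF}/J$ is simple.
\item[\rm(ii)] $\overline V_{L,\BF}$ has exactly $a$ irreducible modules up to equivalence, namely the $W_\Lambda$ with $\Lambda$ of order prime to $p$ in $L^*/L$.
\item[\rm(iii)] Every $\overline V_{L,\BF}$-module is a direct sum of these modules.
\end{itemize}
\end{theorem}

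\begin{proof}
All $c_{i,n}$ vanish on $W_L=V_{L,\BF}/J$.
By Lemma \ref{lem:ann}, the annihilator of $W_L$ contains $\Sigma$, and hence $J$.
Conversely, if $v$ annihilates $W_L$, then $v=v_{-1}\1\in J$.
So $J$ is this annihilator, and in particular an ideal.
The quotient is simple because $W_L$ is irreducible.
By Theorem \ref{th:main}, proper graded submodules of $V_{L,\BF}$ correspond to proper graded ideals of $Z$, all of which lie in $\fm_0$.
This proves (i).

The $\overline V_{L,\BF}$-modules are the $V_{L,\BF}$-modules annihilated by $\Sigma$.
By Theorem \ref{th:main} and Lemma \ref{lem:ann}, they correspond to the families $(\Omega_\Lambda)$ on which all $c_{i,n}$ vanish and which are supported on the cosets of order prime to $p$.
The module attached to such a family is $\bigoplus_\Lambda\Omega_\Lambda\otimes W_\Lambda$.
There are $a$ such cosets, so (ii) and (iii) follow from Theorem \ref{th:irr}(i).
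\end{proof}

\begin{corollary}
If $L$ is of type $A_n$ and $n+1=ap^r$ with $p\nmid a$, then $\overline V_{L,\BF}$ is regular with exactly $a$ irreducible modules, for every $r\ge0$ and every prime $p$.
For general $L$, the adjoint module is the only irreducible $\overline V_{L,\BF}$-module if and only if $|\det G_L|$ is a power of $p$.
This occurs for $D_n$ and $E_7$ with $p=2$, and for $E_6$ with $p=3$.
\end{corollary}

\begin{remark}
For $\BF$ algebraically closed and $p>2$, Mu and Zhao identify $\overline V_{L,\BF}$ with the simple affine vertex algebra $L_{\hat{\mathfrak g}}(1,0)$ when $\mathfrak g$ is of type ADE with $p\nmid\det G_L$, and when $\mathfrak g=\mathfrak{psl}(n+1,\BF)$ with $p\mid n+1$ \cite[Theorems 3.1 and 4.15]{MZ}.
By Theorem \ref{th:quot}, all of these affine vertex algebras are regular.
\end{remark}

We close with a finiteness property, which holds over any ring $R$.
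Let $C_2(V)$ be the span of all $u_{-n}v$ with $u,v\in V$ and $n\ge2$.

\begin{proposition}\label{prop:C2}
The $R$-module $V_{L,R}/C_2(V_{L,R})$ is finitely generated.
In particular, $\overline V_{L,\BF}$ is $C_2$-cofinite.
\end{proposition}

\begin{proof}
For $f\in M(1)_R$ and $\alpha,\beta\in L$, formula \eqref{eq:field} gives
\[
Y_\alpha(x)\bigl(T_{-\alpha}(x)f\otimes e^{\beta-\alpha}\bigr)=\pm x^{\la\alpha,\beta-\alpha\ra}S_\alpha(x)f\otimes e^\beta .
\]
Since $T_{-\alpha}(x)f$ is a polynomial in $x^{-1}$, the coefficients of positive powers of $x$ on the left lie in $C_2(V_{L,R})$.
So $C_2(V_{L,R})\supset I_\beta\otimes e^\beta$, where $I_\beta$ is the ideal of $M(1)_R$ generated by the $s_{\alpha,n}$ with $n\ge0$ and $n>\la\alpha,\alpha-\beta\ra$, and $s_{\alpha,0}=1$.

By nondegeneracy, for all but finitely many $\beta$ some $\gamma\in\Gamma$ satisfies $\la\gamma,\gamma-\beta\ra<0$, and then $1\in I_\beta$.
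For every $\beta$, the series $S_{\gamma_i}(x)$ and $S_{-\gamma_i}(x)$ become mutually inverse polynomials modulo $I_\beta$, so their nonconstant coefficients become nilpotent.
Thus $M(1)_R/I_\beta$ is generated as an algebra by finitely many nilpotent elements, and is a finitely generated $R$-module.
\end{proof}

\begin{thebibliography}{DLM}

\bibitem[Be]{Be}
A. Beilinson, Langlands parameters for Heisenberg modules, arXiv:math/0204020.

\bibitem[B1]{B1}
R. Borcherds, Vertex algebras, Kac-Moody algebras, and the Monster,
{\em Proc. Natl. Acad. Sci. U.S.A.} {\bf 83} (1986), 3068--3071.

\bibitem[B2]{B2}
R. Borcherds, Quantum vertex algebras, in {\em Taniguchi Conference on Mathematics Nara '98},
Adv. Stud. Pure Math., vol. 31, Math. Soc. Japan, Tokyo, 2001, 51--74.

\bibitem[CC]{CC}
C. Contou-Carr\`ere, Jacobienne locale, groupe de bivecteurs de Witt universel, et symbole mod\'er\'e,
{\em C. R. Acad. Sci. Paris S\'er. I Math.} {\bf 318} (1994), 743--746.

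\bibitem[D]{D}
C. Dong, Vertex algebras associated with even lattices,
{\em J. Algebra} {\bf 161} (1993), 245--265.

\bibitem[DG]{DG}
C. Dong, R. Griess, Integral forms in vertex operator algebras which are invariant under finite groups,
{\em J. Algebra} {\bf 365} (2012), 184--198.

\bibitem[DLM]{DLM}
C. Dong, H.-S. Li, G. Mason, Regularity of rational vertex operator algebras,
{\em Adv. Math.} {\bf 132} (1997), 148--166.

\bibitem[FLM]{FLM}
I. Frenkel, J. Lepowsky, A. Meurman, {\em Vertex Operator Algebras and the Monster},
Pure Appl. Math., vol. 134, Academic Press, Boston, 1988.

\bibitem[GL]{GL}
R. Griess, C. Lam, Lattice vertex algebras over a field of positive characteristic: degenerate cases,
arXiv:2607.28933, 2026.

\bibitem[LL]{LL}
J. Lepowsky, H.-S. Li, {\em Introduction to Vertex Operator Algebras and Their Representations},
Progr. Math., vol. 227, Birkh\"auser, Boston, 2004.

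\bibitem[LM]{LM}
H.-S. Li, Q. Mu, Heisenberg VOAs over fields of prime characteristic and their representations,
{\em Trans. Amer. Math. Soc.} {\bf 370} (2018), 1159--1184.

\bibitem[LW]{LW}
H.-S. Li, Q. Wang, On vertex algebras and their modules associated with even lattices,
{\em J. Pure Appl. Algebra} {\bf 213} (2009), 1097--1111.

\bibitem[Mac]{Mac}
I. G. Macdonald, {\em Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem[Mc]{Mc}
R. McRae, On integral forms for vertex algebras associated with affine Lie algebras and lattices,
{\em J. Pure Appl. Algebra} {\bf 219} (2015), 1236--1257.

\bibitem[M]{Mu}
Q. Mu, Lattice vertex algebras over fields of prime characteristic,
{\em J. Algebra} {\bf 417} (2014), 39--51.

\bibitem[MZ]{MZ}
Q. Mu, H. Zhao, Lattice vertex algebras of type ADE over fields of prime characteristic and their representations,
arXiv:2608.20706, 2026.

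\bibitem[OZ]{OZ}
D. Osipov, X. Zhu, The two-dimensional Contou-Carr\`ere symbol and reciprocity laws,
{\em J. Algebraic Geom.} {\bf 25} (2016), 703--774.

\bibitem[SY]{SY}
A. Savage, O. Yacobi, Categorification and Heisenberg doubles arising from towers of algebras,
{\em J. Combin. Theory Ser. A} {\bf 129} (2015), 19--56.

\bibitem[ZM]{ZM}
H. Zhao, Q. Mu, Lattice vertex superalgebras and their modules over fields of prime characteristic,
{\em J. London Math. Soc.} {\bf 114} (2026), e70653.

\end{thebibliography}
\end{document}
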